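# Ropelength criticality without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarella, Fu, Kusner and Sullivan derived an Euler–Lagrange equation for ropelength-critical links under an a priori smoothness hypothesis, "regulated kinks". They conjectured that the equation holds without it. We prove this conjecture, so the equation holds for every tight knot and link. We deduce that a critical closed link minimizes length up to a quadratic error among all $C^1$-close thick competitors. We also disprove two other conjectures of their paper: there is a critical link (with arc components) whose kinks are not regulated, and there are supercoiled helices that are not embedded.

## 1. Background and results

### 1.1 Setting

We use the setting of [CFKS]. A *link* $L\subset\mathbb R^3$ is a compact embedded $C^{1,1}$ curve whose components are circles or arcs. Primes denote arclength derivatives, $T$ is the unit tangent, and $\kappa=T'\in L^\infty$. For a stiffness $\sigma\ge 1/2$, put
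$$\operatorname{Thi}_\sigma(L)=\min\{2\operatorname{reach}(L),\ (\sigma\|\kappa\|_\infty)^{-1}\}.$$
The problem is to minimize length subject to $\operatorname{Thi}_\sigma\ge1$. Ordinary ropelength is the case $\sigma=1/2$.

Each endpoint $p$ is confined to an affine subspace $H^0_p$. Its tangent is either clamped ($H^1_p=\mathbb RT(p)$) or free ($H^1_p=\mathbb R^3$). Choose $\epsilon_p=\pm1$ so that $\epsilon_pT(p)$ points outward. A $C^2$ vector field $\xi$ on $\mathbb R^3$ is *compatible* if $\xi(p)$ is parallel to $H^0_p$ and $\xi'(p)\in H^1_p$ at every endpoint.

Suppose $\operatorname{Thi}_\sigma(L)=1$, and let $\delta_\xi$ denote the one-sided first variation along a compatible field. The link is

- *critical* if $\delta_\xi\operatorname{len}<0$ implies $\delta_\xi\operatorname{Thi}_\sigma<0$;
- *strongly critical* if $\delta_\xi\operatorname{len}=-1$ implies $\delta_\xi\operatorname{Thi}_\sigma\le-\varepsilon$ for a fixed $\varepsilon>0$;
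- *regular* if $\delta_\xi\operatorname{Thi}_\sigma>0$ for some compatible $\xi$.

Every closed link is regular, by dilation.

Distinct points $x,y\in L$ form a *critical pair* if the chord $xy$ is normal to $L$ at both ends. At an endpoint of $L$, this means that the chord makes an angle of at least $\pi/2$ with the inward tangent. A *strut* is a critical pair at distance $1$. A *kink* is a pair $(x,n)$, with $n$ a unit normal at $x$, such that $(x,n/\sigma)$ is a limit of pairs $(x_j,\kappa(x_j))$.

A *strut measure* is a finite symmetric measure $\mu\ge0$ on the struts. Its force $\Omega$ is the vector measure on $L$ defined by
$$\int_L\langle\xi,d\Omega\rangle=\int\langle x-y,\xi(x)-\xi(y)\rangle\,d\mu. \tag{1}$$
For a finite measure $\nu\ge0$ on the unit normal bundle, put
$$\mathcal K_\nu(\xi)=\int\Big(2\langle T,D\xi\,T\rangle-\langle n,D\xi\,n\rangle-\sigma\langle n,D^2\xi(T,T)\rangle\Big)\,d\nu(x,n). \tag{2}$$
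This is the kink term of [CFKS], with a factor $\sigma$ absorbed into $\nu$. For $\lambda\in\mathbb R$, consider the equation
$$\lambda\int_L\langle T,\xi'\rangle\,ds=\int_L\langle\xi,d\Omega\rangle+\mathcal K_\nu(\xi)\quad\text{for all compatible }\xi. \tag{B$_\lambda$}$$
The link is *balanced* if $(\mathrm B_1)$ holds for some strut measure and some $\nu$ carried by the kinks.

Write $W^{1,BV}$ for the functions whose derivative has bounded variation. A *kink tension function* is a nonnegative $\varphi\in W^{1,BV}(L)$ such that:

- on $U=\{\varphi>0\}$ the link is $C^2$ with $|\kappa|=1/\sigma$;
- the field $\Phi=\varphi N$, where $N=\sigma\kappa$ on $U$ and $\Phi=0$ off $U$, lies in $W^{1,BV}$;
- $\varphi$ vanishes at endpoints with free tangent.

Its *virtual tangent* is $V=(\lambda-2\varphi)T-\sigma\Phi'$. Consider the equations
$$\Omega+V'=0\ \text{ on }L\setminus\partial L,\qquad \Omega\{p\}-\epsilon_pV(p)\perp H^0_p\ \text{ for }p\in\partial L. \tag{N$_\lambda$}$$
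The link is *nicely balanced* if $(\mathrm N_1)$ holds for some $\mu$ and $\varphi$.

### 1.2 Previously known results

Schuricht and von der Mosel [SvdM] obtained the Euler–Lagrange equation for tight knots whose curvature constraint is inactive. Sussmann [S] and Moser [M] treated the opposite situation, with a curvature bound but no self-contact. With both constraints active, the best results I know are the two main theorems of [CFKS].

1. A link is strongly critical if and only if it is balanced [CFKS, Theorem 3.17]. Regular critical links and regular local minimizers of thickness $1$ are strongly critical [CFKS, Lemmas 3.11, 3.13].
2. A balanced link *with regulated kinks* is nicely balanced [CFKS, Lemma 4.6, Theorem 4.13].

Here "regulated kinks" means that the base points of all kinks lie in a one-dimensional submanifold of $L$, possibly with boundary, along which $\kappa$ has one-sided limits everywhere. This property is not known for minimizers. Without it one has only $(\mathrm B_1)$, which involves an unknown measure on the normal bundle and derivatives of $\xi$ transverse to $L$.

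The paper [CFKS] makes the following conjectures.

- **(C1)** Every balanced link is nicely balanced (Conjecture 4.14).
- **(C2)** Every critical link has regulated kinks (Introduction).
- **(C3)** Every supercoiled helix is embedded (Section 5.1).

### 1.3 New results

The main theorem proves (C1) and describes all possible multipliers.

**Theorem 1.** *Let $L$ be any link with $\operatorname{Thi}_\sigma(L)=1$. Let $\lambda\in\mathbb R$, let $\mu$ be a strut measure, and let $\nu\ge0$ be any finite measure on the unit normal bundle. The following are equivalent.*

*(a) Equation $(\mathrm B_\lambda)$ holds.*

*(b) There is a kink tension function $\varphi$ satisfying $(\mathrm N_\lambda)$, and $\nu$ is the image of $\varphi\,ds$ under $x\mapsto(x,N(x))$.*

In (a) we do not assume that $\nu$ is carried by the kinks. That follows from (b).

**Corollary 2.** *Let $\operatorname{Thi}_\sigma(L)=1$.*

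*(i) $L$ is strongly critical if and only if it is nicely balanced. In particular, a closed link is critical if and only if it is nicely balanced, and every closed ropelength minimizer is nicely balanced.*

*(ii) If $L$ is critical or a local minimizer, whether regular or not, then $(\mathrm N_\lambda)$ holds for some $\lambda\in\{0,1\}$ with $(\lambda,\mu,\varphi)\ne0$.*

The consequences of nice balance drawn in [CFKS] therefore hold for every strongly critical link. On $U$ the link is $W^{3,BV}_{\rm loc}$, and its torsion $\tau$ and binormal $B$ satisfy
$$\sigma^2\varphi''+(1-\sigma^2\tau^2)\varphi=1+\sigma\langle\Omega,N\rangle,\qquad \sigma(\varphi^2\tau)'=\varphi\langle\Omega,B\rangle$$
[CFKS, Corollaries 4.15, 4.16]. The classification of arcs bearing no strut force [CFKS, Theorem 5.6] likewise applies with no smoothness hypothesis.

Criticality is defined using only $C^2$ deformations of space. Theorem 1 lets us compare $L$ with all nearby thick curves. Let $\gamma$ be the arclength parametrization of $L$.

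**Theorem 3.** *If $L$ is strongly critical, there are $C,\varepsilon>0$ such that*
$$\operatorname{len}\tilde L\ \ge\ \operatorname{len}L-C\|\eta\|_{H^1}^2 \tag{3}$$
*for every $C^{1,1}$ embedding $\gamma+\eta$ with $\|\eta\|_{C^1}<\varepsilon$ whose image $\tilde L$ satisfies the endpoint constraints and $\operatorname{Thi}_\sigma(\tilde L)\ge1$. Conversely, a regular link of thickness $1$ with this property is strongly critical.*

An inequality of this type is Moser's definition of an $\infty$-elastica in the contact-free setting [M].

Conjecture (C2) is false, so Theorem 1 applies to strictly more links than the earlier result.

**Theorem 4.** *For every $\sigma\in[1/2,1)$ there is a strongly critical link without regulated kinks. It consists of a unit circle and at most two arcs with fixed endpoints and clamped tangents. It is real-analytic except at one point. As that point is approached from either side, $\kappa$ has constant length $1/\sigma$ and winds infinitely often.*

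The example uses arc components, as the setting of [CFKS] allows. I do not decide whether (C2) holds when restricted to closed links or to minimizers.

Finally, (C3) is false. A *supercoiled helix* is a complete curve of curvature $1$ and torsion $c/\varphi^2$, where $c\neq0$ and $\varphi>0$ solves
$$\varphi''=1-\varphi+c^2/\varphi^3. \tag{4}$$

**Theorem 5.** *For each $a\in(0,1)$ there is a sequence $c_j\sim(1-a^2)^{3/2}/(2aj)$ such that the supercoiled helix with $c=c_j$, $\varphi(0)=1+a$, $\varphi'(0)=0$ intersects itself.*

## 2. Proof of Theorem 1

The main step tests $(\mathrm B_\lambda)$ with fields that almost vanish on $L$ but dilate its normal planes. In [CFKS, Theorem 4.1] such a dilation is used at one point to exclude atoms. We apply it along a whole arc, centred on a smoothing of $L$. Reiter and von der Mosel [RvdM] use related ambient variations to remove a defect measure for elastic knots.

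Assume (a). Let $\bar\nu$ and $m$ be the projections to $L$ of $\nu$ and of the vector measure $n\,\nu$. For smooth $\xi$ vanishing near $\partial L$, we have
$$\mathcal K_\nu(\xi)=\int\langle\xi,dF\rangle,\qquad F=-\lambda\kappa\,ds-\Omega, \tag{5}$$
and $F$ is a finite measure.

**Local coordinates.** Fix an interior point $x_0$. Put $e=T(x_0)$ and $t=\langle x,e\rangle$. In some open neighbourhood $W$ of $x_0$, the link is a $C^{1,1}$ graph $\{\Gamma(t):t\in I\}$ with $\langle\Gamma(t),e\rangle=t$. We may assume that the Lipschitz function $q=dt/ds=\langle T,e\rangle$ is at least $1/2$ there. Then
$$T=q\,\Gamma_t,\qquad \kappa=q^2\,\Gamma_{tt}+q'\,\Gamma_t\quad\text{a.e.} \tag{6}$$

The test fields in Steps 1–3 contain a factor $f(t)$ with compact support in $I$. We tacitly multiply them by a cutoff supported in $W$ and equal to $1$ near $\Gamma(\operatorname{supp}f)$. This changes none of their derivatives along $L\cap W$.

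**Step 1: $m$ is absolutely continuous on $L\setminus\partial L$.** Take $\xi=f(t)w$ with $f\in C_c^\infty(I)$ and $w$ a constant vector. Equation (5) becomes
$$\sigma\int f_{tt}\,q^2\langle w,dm\rangle=\int f_t\big(2q\langle T,w\rangle-\langle n,e\rangle\langle n,w\rangle\big)\,d\nu-\int f\langle w,dF\rangle .$$
Thus the second distributional $t$-derivative of $q^2\langle w,m\rangle$ is the sum of a finite measure and the derivative of a finite measure. Its first derivative is therefore a finite measure, so $q^2\langle w,m\rangle$ has a bounded density.

Hence $m=\Phi\,ds$ on $L\setminus\partial L$, with $\Phi\in L^1$. Also $\Phi\perp T$ almost everywhere, because $n\perp T$ on the normal bundle.

**Step 2: $\nu$ is carried by the graph of $\sigma\kappa$.** Let $\Gamma^\varepsilon$ be a mollification of $\Gamma$. Take
$$\xi_\varepsilon(x)=f(t)\,\big(x-\Gamma^\varepsilon(t)\big),\qquad f\in C_c^\infty(I).$$
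For $y\in\mathbb R^3$,
$$D\xi_\varepsilon\,y=f_t\langle y,e\rangle(x-\Gamma^\varepsilon)+f\,\big(y-\langle y,e\rangle\Gamma^\varepsilon_t\big),$$
and along $L$,
$$D^2\xi_\varepsilon(T,T)=f_{tt}\,q^2(x-\Gamma^\varepsilon)+2f_t\,q\,(T-q\Gamma^\varepsilon_t)-f\,q^2\,\Gamma^\varepsilon_{tt}.$$

On $\Gamma(\operatorname{supp} f)$, the quantities $x-\Gamma^\varepsilon$, $T-q\Gamma^\varepsilon_t$ and $\langle n,\Gamma^\varepsilon_t\rangle$ tend uniformly to $0$. So the right side of (5) tends to $0$, while
$$\mathcal K_\nu(\xi_\varepsilon)=-\int f\,d\bar\nu+\sigma\int f\,q^2\langle\Gamma^\varepsilon_{tt},\Phi\rangle\,ds+o(1).$$
Here we used that the term containing $\Gamma^\varepsilon_{tt}$ is linear in $n$, so it depends only on $m$.

Now $\Gamma^\varepsilon_{tt}\to\Gamma_{tt}$ boundedly and almost everywhere. Dominated convergence, (6) and $\Phi\perp T$ give
$$\bar\nu=\varphi\,ds\ \text{ on }L\setminus\partial L,\qquad\text{where }\varphi:=\sigma\langle\kappa,\Phi\rangle .$$
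In particular, over the interior, $\kappa(x)$ is defined and satisfies $|\sigma\kappa(x)|\le1$ for $\nu$-almost every $(x,n)$. Integrating over the interior,
$$\int|n-\sigma\kappa|^2\,d\nu=\int\big(1+|\sigma\kappa|^2\big)\varphi\,ds-2\sigma\int\langle\kappa,\Phi\rangle\,ds=\int\big(|\sigma\kappa|^2-1\big)\varphi\,ds\le0 .$$
Therefore $n=\sigma\kappa(x)$ for $\nu$-almost every $(x,n)$ over the interior. It follows that
$$\Phi=\varphi\,\sigma\kappa,\qquad |\Phi|=\varphi\qquad\text{a.e.} \tag{7}$$

**Step 3: the interior equation and regularity.** Along $L$ we have $\xi''=D^2\xi(T,T)+D\xi\,\kappa$ almost everywhere. By Step 2, for $\xi$ vanishing near $\partial L$,
$$\mathcal K_\nu(\xi)=\int_L\big(2\varphi\langle T,\xi'\rangle-\sigma\langle\Phi,\xi''\rangle\big)\,ds. \tag{8}$$

Let $\eta$ be a smooth vector function of arclength with compact support in one coordinate chart. Then $\eta=f(t)$ for a compactly supported $C^{1,1}$ vector function $f$. Mollifying $f$ gives ambient fields whose restrictions converge to $\eta$ in $C^1$, with second derivatives converging boundedly almost everywhere. So we may pass to the limit in (5) and (8), and obtain
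$$-(2\varphi T)'-\sigma\Phi''=F$$
as distributions on $L\setminus\partial L$. Equivalently, the distribution $V=(\lambda-2\varphi)T-\sigma\Phi'$ satisfies $V'=-\Omega$.

Since $\Omega$ is finite, $V\in BV(L)$. The identity
$$\sigma\Phi'=(\lambda-2\varphi)T-V$$
first shows that $\Phi'\in L^1$. So $\Phi$ and $\varphi=|\Phi|$ have absolutely continuous representatives on all of $L$. The same identity then shows that $\Phi'\in BV(L)$.

On the open set $U=\{\varphi>0\}$, the Lipschitz function $T$ has derivative almost everywhere equal to the continuous function $\Phi/(\sigma\varphi)$, by (7). Hence $L$ is $C^2$ on $U$, with $|\kappa|=1/\sigma$.

It remains to check that $\varphi'\in BV$. On a compact interval in $L$, choose a convex Lipschitz function $G$ whose second derivative is the total variation measure $|\Phi''|$. For each unit vector $w$, the function $\langle\Phi,w\rangle+G$ is convex. So is the supremum of these functions, which is $\varphi+G$. A convex Lipschitz function has derivative in $BV$. Finitely many such intervals cover $L$, so $\varphi\in W^{1,BV}(L)$.

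**Step 4: the endpoints.** We first show that $\nu$ has no mass over an endpoint $p$, by the argument of [CFKS, Theorem 4.1]. Let $Q$ be the orthogonal projection onto $T(p)^\perp$, and let $\chi$ be a bump function equal to $1$ near $0$. For small $\varepsilon$, the field
$$\xi_\varepsilon(x)=\chi\big((x-p)/\varepsilon\big)\,Q(x-p)$$
is compatible. On its support in $L$ we have $|QT|=O(\varepsilon)$ and $|Q(x-p)|=O(\varepsilon^2)$. The integrand of (2) is therefore bounded uniformly in $\varepsilon$. It equals $-1$ over $p$ and tends to $0$ elsewhere. The other terms of $(\mathrm B_\lambda)$ tend to $0$, so $\bar\nu\{p\}=0$.

Thus $\nu$ has the form stated in (b), and (8) holds for all $C^2$ fields. Integrating by parts twice,
$$\begin{aligned}
\lambda\int\langle T,\xi'\rangle ds-\int\langle\xi,d\Omega\rangle-\mathcal K_\nu(\xi)
={}&-\int_{L\setminus\partial L}\langle\xi,d(V'+\Omega)\rangle\\
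&+\sum_{p\in\partial L}\Big(\langle\epsilon_pV(p)-\Omega\{p\},\xi(p)\rangle+\sigma\epsilon_p\langle\Phi(p),\xi'(p)\rangle\Big).
\end{aligned} \tag{9}$$
The values $\xi(p)\parallel H^0_p$ and $\xi'(p)\in H^1_p$ can be prescribed independently. This gives the endpoint condition in $(\mathrm N_\lambda)$, and gives $\Phi(p)=0$ when the tangent is free. So (b) holds.

Conversely, (b) implies (8) and (9) for all $C^2$ fields. The right side of (9) vanishes for compatible $\xi$; at a clamped end we use $\Phi(p)\perp T(p)$. So (a) holds. ∎

**Proof of Corollary 2.** Part (i) follows from Theorem 1 and result 1 of §1.2. So does (ii) when $L$ is regular.

For compatible $\xi$, let $\mathcal A\xi$ be the continuous function on the compact set $\mathrm{Strut}\sqcup\mathrm{Kink}$ given by the integrands of (1) and (2). By [CFKS, Theorem 3.5], $\delta_\xi\operatorname{Thi}_\sigma>0$ exactly when $\mathcal A\xi>0$ everywhere. If $L$ is not regular, the range of $\mathcal A$ is therefore a linear subspace missing the open cone of positive functions. The Hahn–Banach and Riesz theorems give a nonzero nonnegative measure annihilating this range. After symmetrizing its strut part, we have a nonzero solution of $(\mathrm B_0)$. Now apply Theorem 1. ∎

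## 3. Proof of Theorem 3

Take $\mu$, $\varphi$ and $V$ from Corollary 2(i). Write $\tilde\gamma=\gamma+\eta$ and $\tilde\gamma'=u\tilde T$, with $u>0$ and $|\tilde T|=1$. Primes still refer to arclength on $L$. Both $|u-1|$ and $|\tilde T-T|$ are $O(|\eta'|)$. Since $\eta(p)\parallel H_p^0$, equation $(\mathrm N_1)$ gives
$$\int\langle\eta,d\Omega\rangle=\int\langle V,\eta'\rangle\,ds. \tag{10}$$

**Upper bound for (10).** Differentiating $\langle\Phi,T\rangle=0$ gives $\sigma\langle\Phi',T\rangle=-\varphi$, so $\langle V,T\rangle=1-\varphi$. Also
$$\eta'=(u-1)T+(\tilde T-T)+O(|\eta'|^2),\qquad \langle T,\tilde T-T\rangle=O(|\eta'|^2).$$
Hence
$$\langle V,\eta'\rangle=(1-\varphi)(u-1)-\sigma\langle\Phi',\tilde T-T\rangle+O(|\eta'|^2).$$
At each endpoint either $\Phi=0$ or, for small $\varepsilon$, $\tilde T=T$. Integrating by parts and using $\sigma\langle\Phi,\kappa\rangle=\varphi$,
$$\int\langle V,\eta'\rangle\,ds=\operatorname{len}\tilde L-\operatorname{len}L+\int\big(\sigma\langle\Phi,\tilde T'\rangle-\varphi u\big)\,ds+O(\|\eta\|_{H^1}^2).$$
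The last integral is nonpositive, because the curvature bound for $\tilde L$ says $\sigma|\tilde T'|\le u$.

**Lower bound for (10).** Let $(x,y)$ be a strut. Any arc of $L$ from $x$ to $y$ has length $\ell\ge\pi/2$. Indeed, the angle between its tangent and $y-x$ is $2$-Lipschitz and is at least $\pi/2$ at both ends. If $\ell<\pi/2$, this gives the contradiction
$$1=\int_0^\ell\langle T,y-x\rangle\,ds\le2\int_0^{\ell/2}\sin 2s\,ds=1-\cos\ell<1 .$$

So the corresponding points $\tilde x,\tilde y\in\tilde L$ have intrinsic distance at least $\pi/2-\|\eta'\|_{L^1}$. (The distance is infinite if they lie on different components.) In a closed set of reach at least $1/2$, two points at Euclidean distance $d<1$ have intrinsic distance at most $\arcsin d$ [BLW, Theorem 1]. Therefore $|\tilde x-\tilde y|\ge\cos\|\eta'\|_{L^1}$, and
$$2\langle x-y,\eta(x)-\eta(y)\rangle=|\tilde x-\tilde y|^2-1-|\eta(x)-\eta(y)|^2\ge-C\|\eta\|^2_{H^1}.$$
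Integrating against $\mu$ bounds the left side of (10) below by $-C\|\eta\|_{H^1}^2$. Together with the upper bound, this proves (3).

**Converse.** Suppose $L$ is regular but not critical. Then some compatible field has $\delta\operatorname{len}<0$ and $\delta\operatorname{Thi}_\sigma\ge0$. The first variation of thickness is superlinear [CFKS, Corollary 3.6]. So after adding a small multiple of a field that increases thickness, we have $\delta\operatorname{len}<0<\delta\operatorname{Thi}_\sigma$.

By [CFKS, Lemma 3.8], this field is the initial velocity of a deformation that preserves the endpoint constraints. At small times $t>0$ we get competitors with $\|\eta\|_{C^1}=O(t)$ whose length decreases linearly in $t$. This contradicts (3). So a regular link satisfying (3) is critical, and hence strongly critical. ∎

## 4. Proof of Theorem 4

The points at distance $1$ from a unit circle form a horn torus, pinched at the centre of the circle. We construct a strand of constant curvature that spirals along this torus through the pinch point. It resembles the logarithmic-spiral extremals of chattering control theory [ZB].

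We use the classical theorem of Briot and Bouquet [H, §11.1]:

> If $Y$ is real-analytic near $(0,w_0)$, $Y(0,w_0)=0$, and $\partial_wY(0,w_0)$ is not a positive integer, then $z\,dw/dz=Y(z,w)$ has a real-analytic solution near $z=0$ with $w(0)=w_0$.

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Let $c(\vartheta)=(e^{i\vartheta},0)$ parametrize the unit circle $S$. Put $k=1/\sigma\in(1,2]$, and define $\omega>0$ and $P$ by
$$(1+\omega^2)(4+\omega^2)=4k^2,\qquad P=(1+i\omega)(2+i\omega).$$
Since $4<4k^2<18$, we have $0<\omega^2<2$. Thus
$$|P|=2k,\qquad \operatorname{Re}P=2-\omega^2>0 .$$

### Step 1: the spiral

For small $z>0$, consider curves $(u(z),z)$ with
$$u=\big(1-\sqrt{1-z^2}\big)e^{i\theta},\qquad \theta_z=w(z)/z .$$
They lie at distance exactly $1$ from $S$. Write $1-\sqrt{1-z^2}=z^2\rho(z)$, where $\rho$ is analytic and $\rho(0)=1/2$. Put $b(z,w)=(2+iw)\rho+z\rho_z$ and $y=zw_z$. Then
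$$u_z=z\,b\,e^{i\theta},\qquad u_{zz}=\big((1+iw)b+z\,\partial_zb+i\rho y\big)e^{i\theta}.$$
The squared curvature is
$$\frac{|u_{zz}|^2(1+|u_z|^2)-\langle u_z,u_{zz}\rangle^2}{(1+|u_z|^2)^3}.$$
This is a real-analytic function $G(z,w,y)$, with
$$G(0,w,y)=\tfrac14\big((2-w^2)^2+(3w+y)^2\big).$$

At $(0,\omega,0)$ we have $G=k^2$, $G_y=3\omega/2$ and $G_w=\omega(5+2\omega^2)/2$. By the implicit function theorem, $G=k^2$ is locally equivalent to $y=Y(z,w)$, where $Y$ is analytic and
$$Y(0,\omega)=0,\qquad Y_w(0,\omega)=-(5+2\omega^2)/3<0 .$$
The Briot–Bouquet theorem gives an analytic solution $w$ with $w(0)=\omega$. The resulting curve has constant curvature $k$.

Its arclength $s=\int_0^z\sqrt{1+z^2|b|^2}\,dz$ is analytic in $z$, with derivative $1$ at $0$. Reparametrize the curve as $X(s)=(u,z)$, with $u=re^{i\theta}$.

In the rest of this section, $O(s^j)$ means $s^j$ times a function analytic near $0$, so these expansions may be differentiated. We have $\theta'=\omega/s+O(1)$, and hence
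$$\big(s^j(\alpha+O(s))e^{i\theta}\big)'=s^{j-1}\big((j+i\omega)\alpha+O(s)\big)e^{i\theta}$$
for any constant $\alpha$. In particular,
$$u=s^2\big(\tfrac12+O(s)\big)e^{i\theta},\qquad u'=s\big(\tfrac{2+i\omega}2+O(s)\big)e^{i\theta},\qquad u''=\big(\tfrac P2+O(s)\big)e^{i\theta}. \tag{11}$$

### Step 2: the kink tension

We look for $\varphi=k^2f$. The virtual tangent is then
$$V=(1-2k^2f)T-(f\kappa)' .$$
Since $|\kappa|=k$, we have $\langle V,T\rangle=1-k^2f$ and $\langle V,\kappa\rangle=-k^2f'$. Therefore $\langle V',T\rangle=0$ for every choice of $f$.

Let $R=e_3\times X=(iu,0)$ be the rotation field. By (11),
$$h:=\langle T,R\rangle=s^3\big(\tfrac\omega4+O(s)\big),\qquad g:=\langle\kappa,R'\rangle=\operatorname{Im}(u''\overline{u'})=s\big(\tfrac{\omega(4+\omega^2)}4+O(s)\big).$$
Put $J=\langle V,R\rangle+fg$. Since $\langle T,R'\rangle=\langle\kappa,R''\rangle=0$, we have $h'=\langle\kappa,R\rangle$ and
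$$J'=\langle V',R\rangle,\qquad J=(1-2k^2f)h-(fh')'+2fg .$$

Substitute $f=s^2f_0$ and divide by $sh'$. The equation $J=0$ becomes
$$s f_0'=-\Big(\frac{4-2\omega^2}{3}+O(s)\Big)f_0+\frac13+O(s).$$
By the Briot–Bouquet theorem, it has an analytic solution with
$$f_0(0)=\frac1{4-2\omega^2}=\frac1{2\operatorname{Re}P}>0 .$$

With this choice, $V'$ is orthogonal to both $T$ and $R$. These two vectors are linearly independent for small $s>0$. The unit vector $c(\theta)-X$ is normal to the torus, so it too is orthogonal to both. Hence
$$V'=\psi(s)\,\big(c(\theta)-X\big) \tag{12}$$
for a real function $\psi$. Comparing horizontal components gives
$$(1-r)\,\psi\,e^{i\theta}=\big((1-2k^2f)u'\big)'-(fu'')''=\Big(\frac P2-\frac{P^2}{4\operatorname{Re}P}+O(s)\Big)e^{i\theta}.$$
Therefore
$$\psi(0+)=\frac{|P|^2}{4\operatorname{Re}P}=\frac{k^2}{2-\omega^2}>0 .$$

For small $\delta>0$, both $f$ and $\psi$ are thus positive on $(0,\delta]$. Extend by reflection:
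$$X(0)=0,\qquad X(-s)=(u(s),-z(s)),\qquad \varphi(-s)=\varphi(s).$$
Let $A=X([-\delta,\delta])$. This is an embedded $C^{1,1}$ arc with $T(0)=e_3$.

By (11), the functions $\varphi$ and $\Phi=kf\kappa$ tend to $0$ at $s=0$ together with their first derivatives, and their second derivatives are bounded. So both are $C^{1,1}$ on $A$, and $V$ is Lipschitz. In particular $V'$ has no atom at the origin. By symmetry, (12) also holds for $s<0$, with $\psi$ and $\theta$ extended evenly.

### Step 3: the link

The two halves of $A$ will press on $S$ with opposite vertical forces. Their combined force is $c\,\beta$, where $\beta$ is the image of the measure $2(1-r)\psi\,ds$ on $(0,\delta]$ under $\theta \bmod 2\pi$.

We claim that $\beta\le d\vartheta$ for small $\delta$. On $(0,\delta]$ we may assume that
$$\frac{\omega}{2s}\le\theta'\le\frac{2\omega}{s},\qquad 2(1-r)\psi\le M,$$
with $M$ independent of $\delta$. The preimages $s_0>s_1>\cdots$ of a given angle then satisfy $s_{j+1}\le e^{-\pi/\omega}s_j$. So the density of $\beta$ is at most
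$$\sum_j\frac{M}{\theta'(s_j)}\le\frac{2M\delta}{\omega(1-e^{-\pi/\omega})},$$
which proves the claim.

The resultant $Z=\int c\,d\beta$ has length at most $M\delta$. Choose a closed interval of angles $I$, centred at the direction of $Z$, with $2\sin(|I|/2)=|Z|$. Then $\int_Ic\,d\vartheta=Z$. Let $D=\{2c(\vartheta):\vartheta\in I\}$. If $Z=0$, take $I$ and $D$ to be empty. Set
$$L=A\cup S\cup D,$$
with all endpoints fixed and all end tangents clamped.

We check that $\operatorname{Thi}_\sigma(L)=1$. The reach equals either $1/\|\kappa\|_\infty$ or half the length of some critical pair [CFKS, Lemma 2.10, Proposition 2.14]. Here $\|\kappa\|_\infty=k\le 2$, and for small $\delta$:

- distinct components are at distance at least $1$;
- the critical pairs within $S$ have length $2$;
- the short arcs $A$ and $D$ contain no critical pair, since $\langle T(x),y-x\rangle>0$ whenever $y$ follows $x$.

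So the reach is at least $1/2$. Since $\sigma k=1$, we get $\operatorname{Thi}_\sigma(L)=1$.

### Step 4: balance

Two points at distance $1$ on distinct components minimize the distance between those components, so they form a strut. Giving a strut $\{x,y\}$ *weight* $\alpha$ will mean putting mass $\alpha/2$ on each of $(x,y)$ and $(y,x)$. This contributes $\alpha(x-y)$ to $\Omega$ at $x$. We use three families of struts:

1. $\{X(\pm s),c(\theta(s))\}$ for $0<s\le\delta$, each with weight $\psi\,ds$;
2. $\{c(\vartheta),2c(\vartheta)\}$ for $\vartheta\in I$, with weight $d\vartheta$;
3. $\{0,c(\vartheta)\}$ for all $\vartheta$, with weight $\zeta=(1+\mathbf 1_I)\,d\vartheta-\beta\ge0$.

Put $\varphi=0$ on $S\cup D$, so that $V'=T'=-c\,d\vartheta$ there. We verify that $\Omega+V'=0$.

- On $A\setminus\{0\}$ this is (12).
- At the origin, $\Omega\{0\}=-\int c\,d\zeta=-(Z-Z)=0$.
- On $D$, $\Omega=c\,d\vartheta$.
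- On $S$, $\Omega=c\,(\beta-\mathbf 1_I\,d\vartheta+\zeta)=c\,d\vartheta$.

The endpoint conditions are vacuous. So $L$ is nicely balanced, and it is strongly critical by Corollary 2.

Finally, $\theta=\omega\log|s|$ up to a bounded term. By (11), as $s\to0$ from either side, $\kappa(s)$ accumulates at every horizontal vector of length $k$. The origin is thus the base point of a kink, and $\kappa$ has neither one-sided limit there. So $L$ does not have regulated kinks. ∎

The example also shows that the $C^2$ regularity in Theorem 1 does not extend to the closure of $U$, even one-sidedly.

## 5. Proof of Theorem 5

Fix $a\in(0,1)$. For small $c>0$, let $X$ be the supercoiled helix with $\varphi(0)=1+a$ and $\varphi'(0)=0$.

As $c\to0$, the solution $\varphi$ of (4) converges to $\varphi_0=1+a\cos s$ in $C^2$ on bounded intervals. So $\varphi'$ has a simple zero $\ell/2$ near $\pi$, depending continuously on $c$. The function $\varphi$ is even about both $0$ and $\ell/2$. It therefore has period $\ell$, and $\ell\to2\pi$.

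We use two conserved quantities from [CFKS, Section 5]. By (4) and the Frenet equations, the vectors
$$V=(1-\varphi)T-\varphi'N-(c/\varphi)B\qquad\text{and}\qquad V\times X-\varphi B$$
are constant. Put $v=|V|$, so that $v^2=a^2+c^2/(1+a)^2$. Translate $X$ so that the second vector is parallel to $V$. Since $\langle\varphi B,V\rangle=-c$, this gives
$$V\times X=\varphi B+(c/v^2)V .$$

Take cylindrical coordinates $(r,\theta,z)$ about the axis $\mathbb RV$. Then $vr=|V\times X|$ and $vr^2\theta'=\langle V\times X,T\rangle$, so
$$r^2=\frac{\varphi^2-c^2/v^2}{v^2},\qquad z'=\frac{1-\varphi}{v},\qquad \theta'=\frac{c\,(1-\varphi)}{v\,(\varphi^2-c^2/v^2)} .$$
For small $c$, the radius $r$ is bounded away from $0$. Measure $z$ and $\theta$ from their values at $s=0$. Then $r$ is even, while $z$ and $\theta$ are odd. It suffices to find $s>0$ with $z(s)=0$ and $\theta(s)=\pi$, since then $X(s)=X(-s)$.

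Over one period, (4) gives
$$z(\ell)=-\frac{c^2}{v}\int_0^\ell\varphi^{-3}\,ds=O(c^2),\qquad \theta(\ell)=c\,(\Lambda+o(1)),$$
where
$$\Lambda=\frac1a\int_0^{2\pi}\big(\varphi_0^{-2}-\varphi_0^{-1}\big)\,ds=\frac{2\pi a}{(1-a^2)^{3/2}}>0 .$$

Let $j$ be a large integer, and let $c$ range over $[\pi/(2\Lambda j),\,3\pi/(2\Lambda j)]$. For $|t|\le1$,
$$z(j\ell+t)=j\,z(\ell)+z(t),\qquad j\,z(\ell)=O(1/j).$$
Moreover $z'(t)\to-\cos t$ uniformly, so $z'(t)\le-1/2$ on $[-1,1]$ for large $j$. Hence there is a unique $t(c)\in[-1,1]$ with $z(j\ell+t(c))=0$, and it depends continuously on $c$. At this point,
$$\theta(j\ell+t(c))=j\,\theta(\ell)+\theta(t(c))=jc\Lambda+o(1),$$
uniformly in $c$ as $j\to\infty$.

As $c$ crosses its interval, this angle passes continuously from near $\pi/2$ to near $3\pi/2$. So it equals $\pi$ for some $c_j$, and
$$c_j\sim\frac{\pi}{\Lambda j}=\frac{(1-a^2)^{3/2}}{2aj}. \qquad ∎$$
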